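\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On the smoothed analysis of shifts with few small singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a fixed $n\times n$ real matrix, and let $M$ have independent entries with mean $0$, variance at most $1$, and first absolute moment bounded below. We prove two estimates for the smallest singular value of $A+M$, neither of which involves the norm of $A$.
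\begin{enumerate}
\item For every $1\le k\le n$, if $A$ has $k$ singular values which are $O(\sqrt k)$, then
\[\P[s_n(A+M)\le\epsilon]=O(\epsilon\sqrt n)+2e^{-\Omega(k)}.\]
Jain, Sah, and Sawhney proved this for $k=\Omega(n)$ and i.i.d.\ sub-Gaussian entries.
\item If $A$ has $\eta n$ singular values below $K\sqrt n$, where $K,1/\eta\le n^{c}$, then
\[\P[s_n(A+M)\le\epsilon]=O(\epsilon\sqrt n)+2e^{-\Omega(\eta n)},\]
with implied constants depending on neither $K$ nor $\eta$.
\end{enumerate}
In each estimate, both terms are optimal up to the implied constants.
\end{abstract}
\maketitle

\section{Introduction}
Write $s_1(A)\ge\dots\ge s_n(A)$ for the singular values of a real $n\times n$ matrix $A$. The last of these is the distance from $A$ to the set of singular matrices. The condition number $s_1(A)/s_n(A)$ governs how an error in $b$ propagates to the solution of $Ax=b$.

\subsection{Smoothed analysis}
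Spielman and Teng \cite{ST} proposed judging an algorithm by its behavior on $A+M$, where $A$ is a worst-case input and $M$ is random noise. For linear systems, this calls for a lower bound on $s_n(A+M)$. When $M$ is standard Gaussian, Sankar, Spielman, and Teng \cite{SST} proved that $\P[s_n(A+M)\le\epsilon]\le C\epsilon\sqrt n$ for every $A$, which is sharp for $A=0$ by work of Edelman \cite{Ede}. Tikhomirov \cite{Tik} extended the bound to other continuous models. Recently, Hu, Song, and Wu \cite{HSW} found the order of $\E s_n(A+M)$ for Gaussian $M$ in terms of the singular values of $A$.

\subsection{Smallest singular value of random matrices}
Discrete noise forces an additive error. For centered i.i.d.\ sub-Gaussian entries of variance $1$ and $\|A\|=O(\sqrt n)$, Rudelson and Vershynin \cite{RV} proved that
\begin{equation}\label{eq:RV}
\P[s_n(A+M)\le\epsilon]\le C\epsilon\sqrt n+2e^{-cn}.
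\end{equation}
For $A=0$, Rebrova and Tikhomirov \cite{RT} showed that finite variance suffices. Livshyts, Tikhomirov, and Vershynin \cite{LTV} obtained \eqref{eq:RV} for independent, uniformly anti-concentrated entries whenever $\E\|A+M\|_{\rm HS}^2=O(n^2)$. For $A=0$, the constant $C$ has since been sharpened by Sah, Sahasrabudhe, and Sawhney \cite{SSS} and, for random signs, by He and Cheng \cite{HC} and Gong \cite{Gong}.

\subsection{Smoothed analysis with discrete noise}
For general $A$, the bounds of Tao and Vu \cite{TV}, Jain \cite{Jain}, and Dong \cite{Dong} deteriorate as $\|A\|$ grows. The following example of Rudelson, recorded in \cite{JSS}, shows that some hypothesis on $A$ is needed.

\begin{example}\label{ex}
Let the entries of $M$ be lazy Rademacher, that is, $0$ with probability $1/2$ and $\pm1$ with probability $1/4$ each. Let $A$ be diagonal, with $n-k$ entries equal to $L$ followed by $k$ zeros. As $L\to\infty$, $s_n(A+M)$ tends to the smallest singular value of the lower right $k\times k$ block of $M$. The last row of this block vanishes with probability $2^{-k}$. So for each $\epsilon>0$ and all large $L$, we have $\P[s_n(A+M)\le\epsilon]\ge2^{-k}$.
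\end{example}

Jain, Sah, and Sawhney \cite{JSS} define the \emph{$K$-rank} of $A$ as the number of its singular values that are at least $K\sqrt n$. They proved \eqref{eq:RV} for i.i.d.\ sub-Gaussian noise and every $A$ of $K$-rank at most $(1-\eta)n$, with $C$ and $c$ depending on $K$ and $\eta$. This leaves two questions. What happens when $A$ has only $o(n)$ small singular values? And how must the constants depend on $K$ and $\eta$?

\subsection{Our results}
We work with the following class of noise.

\begin{definition}
Let $\beta\in(0,1]$. A random vector or matrix is \emph{$\beta$-noise} if its entries are independent real random variables, each satisfying $\E\xi=0$, $\E\xi^2\le1$, and $\E|\xi|\ge\beta$.
\end{definition}

Independent copies of any variable of mean $0$ and variance $1$ are $\beta$-noise for some $\beta$. Our first result shows that Example \ref{ex} gives the correct error term for every $k$.

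\begin{theorem}\label{thm:A}
Let $M$ be an $n\times n$ $\beta$-noise matrix, let $1\le k\le n$, and let $K\ge1$. If $A$ has at least $k$ singular values of size at most $K\sqrt k$, then for all $\epsilon\ge0$,
\[\P[s_n(A+M)\le\epsilon]\le CK\epsilon\sqrt n+2\exp(-ck/K^{C}),\]
where $C,c>0$ depend only on $\beta$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item For fixed $K$, the first term is sharp for $A=0$ and the second is sharp by Example \ref{ex}. We make no claim that the dependence on $K$ is sharp.
\item The case $k=\Omega(n)$ contains the theorem of \cite{JSS}, and removes the assumptions that the entries are sub-Gaussian and identically distributed. At the other extreme, $s_n(A+M)$ is at least of order $n^{-1/2}$ with high probability as soon as the corank of $A$ tends to infinity, however slowly.
\item The proof uses only that $\sum_j w^2/(s_j(A)^2+w^2)\ge k/2$ for $w=K\sqrt k$. A similar sum determines the Gaussian scale in \cite{HSW}.
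\end{enumerate}
\end{remark}

Our second result gives the optimal constants in the normalization of \cite{JSS}, for $K$ and $\eta$ in a polynomial range.

\begin{theorem}\label{thm:B}
There are $C,c>0$, depending only on $\beta$, for which the following holds. Let $M$ be an $n\times n$ $\beta$-noise matrix, let $1\le K\le n^c$, and let $n^{-c}\le\eta\le1$. If $A$ has $K$-rank at most $(1-\eta)n$, then for all $\epsilon\ge0$,
\[\P[s_n(A+M)\le\epsilon]\le C\epsilon\sqrt n+2e^{-c\eta n}.\]
\end{theorem}

\begin{remark}
A polynomial lower bound on $\eta$ is necessary. The second theorem of \cite{JSS}, with $t=2$, states that $\P[s_k(\diag(L,\dots,L,0)+M)\le Ck/L^2]\ge c/\sqrt k$ for $k\times k$ lazy Rademacher noise, large $k$, and $L\ge C\sqrt k$. Take $L=\sqrt n$, and add $n-k$ diagonal entries tending to infinity as in Example \ref{ex}. If $k\to\infty$ and $k=o(n^{1/3})$, this violates the bound $C\epsilon\sqrt n+2e^{-ck}$ at $\epsilon\asymp k/n$. So Theorem \ref{thm:B} fails for $\eta=o(n^{-2/3})$, and $\sqrt k$ cannot be replaced by $\sqrt n$ in the hypothesis of Theorem \ref{thm:A}. We do not determine the exact threshold for $\eta$.
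\end{remark}

\section{Proof of Theorem \ref{thm:A}}
Following \cite{RV}, we bound the distance from each row of $X=A+M$ to the span of the others, by showing that the normal to this span has no arithmetic structure. When $k$ is small we can afford neither a net of size $C^n$ nor a union bound over the rows. Instead we weight rows and columns by the diagonals of regularized resolvents of $X$. Low frequencies are handled using the randomness of a single column (Lemma \ref{lem:low}). High frequencies are handled using a few rows, selected with determinantal weights (Lemma \ref{lem:high}). The key observation is that these two ranges of frequencies meet for at least one of $X$ and $X^T$.

Several ingredients have precedents. The function $V$ below is a variant of the randomized least common denominator of \cite{LTV}. The ellipsoids in Lemma \ref{lem:high} play the role of the covering adapted to $A$ in \cite{JSS}, and the determinantal weights are those of volume sampling \cite{DRVW}. Lemma \ref{lem:gauss} uses the Brascamp--Lieb inequality in the manner of \cite{Ball,LPP}. Lemma \ref{lem:fourier} is in the spirit of the negative correlation inequality of \cite{CJMS}, and Lemma \ref{lem:dist} is related to the reductions in \cite{RV,Tik,SSS}.

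Throughout, $C$ and $c$ are positive constants depending only on $\beta$, which may change from line to line. Scalars added to matrices are multiples of the identity. For $\Gamma\succeq0$, the matrix $\Gamma\wedge1$ is obtained by truncating its eigenvalues at $1$. We write $Y_i$ for row $i$ of $Y$, viewed as a vector, $Y_I$ for the rows in $I$, $Y_{-I}$ for the remaining rows, and $Y^{-j}$ for $Y$ without column $j$.

For almost every $A$, all square submatrices of $X$ are almost surely invertible. After doubling $K$, Fatou's lemma allows us to perturb $A$ in either theorem, so we assume this property. Let $v_i$ be a unit vector spanning $\ker X_{-i}$. Let $x$ and $y$ be right and left unit singular vectors for $s_n(X)$.

We begin with Fourier estimates. For a $\beta$-noise vector $\xi$ whose coordinates have characteristic functions $\psi_j$, put
\[V(z)=\sum_jh_j(z_j),\qquad h_j(s)=1-|\psi_j(s)|^2=\tfrac12\E|e^{is\bar\xi_j}-1|^2,\]
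where $\bar\xi_j$ is the difference of two independent copies of $\xi_j$. Then $V$ is even, $\sqrt V$ is subadditive, and $V(z)\le\|z\|^2$. Since $\E|\bar\xi_j|\ge\beta$ and $\E\bar\xi_j^2\le2$, we have $\E[\bar\xi_j^2\one(|\bar\xi_j|\le4/\beta)]\ge\beta^2/4$. Hence
\begin{equation}\label{eq:V}
V(z)\ge\frac{\beta^2}{16}\sum_{j:\,|z_j|\le\beta/4}z_j^2,\qquad V(z+z')\ge\frac12V(z)-\|z'\|^2.
\end{equation}

\begin{lemma}[Gaussian averages]\label{lem:gauss}
Let $z$ be a Gaussian vector with arbitrary mean and covariance $\Gamma$. For $\lambda>0$ and $0<\sigma\le1$,
\[\E e^{-\lambda V(z)}\le(1+c\lambda\sigma^2)^{-\tr((\Gamma/\sigma^2)\wedge1)/2}.\]
\end{lemma}
\begin{proof}
Let $g_1$ be a standard Gaussian variable, $a\in\R$, and $0<s\le1$. By subadditivity and \eqref{eq:V}, the set of $g_1$ with $h_j(a+sg_1)\le s^2t^2$ meets each interval of length $\beta/4$ in a set of diameter at most $8t/\beta$. It therefore has probability at most $Ct$. So for $\lambda'>0$,
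\begin{equation}\label{eq:1d}
\E e^{-\lambda'h_j(a+sg_1)/s^2}\le\int_0^1e^{-c\lambda't^2}dt\le(1+c\lambda')^{-1/2}.
\end{equation}
The geometric Brascamp--Lieb inequality \cite{Ball} states that $\int\prod_jf_j(\ip{z}{u_j})^{p_j}dz\le\prod_j(\int f_j)^{p_j}$ for integrable $f_j\ge0$, if the unit vectors $u_j$ and the numbers $p_j>0$ satisfy $\sum_jp_ju_ju_j^T=1$. Multiply each $f_j$ by the Gaussian density, and allow some $f_j$ to be constant. For a standard Gaussian vector $g$, this gives $\E\prod_jf_j(\ip g{u_j})^{p_j}\le\prod_j(\E f_j(g_1))^{p_j}$ whenever $\sum_jp_ju_ju_j^T\preceq1$.

Now let $\Gamma'=(\Gamma/\sigma^2)\wedge1$, write $z=z'+\sigma\Gamma'^{1/2}g$ with $z'$ independent of $g$, and condition on $z'$. For each $j$ with $p_j=\Gamma'_{jj}>0$, take $u_j=\Gamma'^{1/2}e_j/\sqrt{p_j}$ and $f_j(t)=\exp(-\lambda h_j(z_j'+\sigma\sqrt{p_j}t)/p_j)$. The lemma follows from \eqref{eq:1d} with $\lambda'=\lambda\sigma^2$.
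\end{proof}

\begin{lemma}[Weighted small ball estimates]\label{lem:fourier}
There is $c_0=c_0(\beta)\in(0,1/8]$ such that the following holds with
\[\Lambda(v,\theta)=\int_0^\theta e^{-c_0V(tv)}dt.\]
Let $Q\succeq0$ and $q=1+\xi^TQ\xi$. Let $T$ be any matrix, and put $\tau=\tr(T^TT\wedge1)$. Then for all vectors $z,b,v$, all $a\in\R$, and all $t>0$,
\begin{align}
|\E[qe^{i\ip z\xi}]|&\le C(1+\tr Q)e^{-V(z)/4},\label{eq:f1}\\
\E[qe^{-\|T\xi+b\|^2/2}]&\le C(1+\tr Q)e^{-c_0\tau},\label{eq:f2}\\
\E[qe^{-\|T\xi+b\|^2/2}\one(|\ip v\xi+a|\le t)]&\le C(1+\tr Q)e^{-c_0\tau}\,t\Lambda(v,1/t).\label{eq:f3}
\end{align}
\end{lemma}
\begin{proof}
A product of all but at most two of the factors $|\psi_j(z_j)|$ is at most $e^{1-V(z)/2}$. Also, $|\E\xi_je^{iz_j\xi_j}|^2\le h_j(z_j)$ by Cauchy--Schwarz, as $\E\xi_j=0$. Expanding the square gives $|\E\ip u\xi^2e^{i\ip z\xi}|\le\|u\|^2(1+V(z))e^{1-V(z)/2}$ for every $u$. Diagonalizing $Q$ proves \eqref{eq:f1}.

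For the other bounds we may assume $\|T\|\le1$, by applying a contraction to $T\xi+b$. Let $g$ be standard Gaussian. By \eqref{eq:f1}, the left side of \eqref{eq:f2} is at most $C(1+\tr Q)F(0)$, where $F(\theta)=\E e^{-V(\theta v+T^Tg)/4}$. Since $\one(|s|\le t)\le2t\int_{-1/t}^{1/t}(1-t|\theta|)e^{i\theta s}d\theta$, the left side of \eqref{eq:f3} is at most $C(1+\tr Q)\,t\int_{-1/t}^{1/t}F$.

Lemma \ref{lem:gauss} gives $F(\theta)\le e^{-c'\tau}$ for some $c'\in(0,1/4]$, while \eqref{eq:V} gives
\[F(\theta)\le e^{-V(\theta v)/8}\,\E e^{\|T^Tg\|^2/4}\le e^{-V(\theta v)/8+\tau/2}.\]
The geometric mean of these bounds with weights $1-c'$ and $c'$ is at most $e^{-c'\tau/4-c'V(\theta v)/8}$. Take $c_0=c'/8$.
\end{proof}

We write $V_l$ and $\Lambda_l$ for the functions associated with row $l$ of $M$.

Next we introduce the weights. For a matrix $Y$ and $w>0$, put
\[L_w(Y)=(1+YY^T/w^2)^{-1},\qquad R_w(Y)=L_w(Y^T),\qquad D_w(Y)=1/\det L_w(Y)=D_w(Y^T).\]
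For square $Y$, put $N_w(Y)=\tr L_w(Y)=\sum_jw^2/(s_j(Y)^2+w^2)$. We use the following standard facts; the first two come from Schur complements.
\begin{enumerate}
\item[(F1)] $L_w(Y)_{I,I}=(1+Y_IGY_I^T)^{-1}$, where $G=R_w(Y_{-I})/w^2$. Its determinant is $D_w(Y_{-I})/D_w(Y)$.
\item[(F2)] The matrices $R_w(Y_{-I})-R_w(Y)$ and $L_w(Y)-L_w(Y_{-I})$, padded with zeros where necessary, are positive semidefinite with trace at most $|I|$.
\item[(F3)] $R_w(Y)$ dominates the orthogonal projection onto $\ker Y$.
\item[(F4)] If $Y,Z$ have $r$ rows, then $\det(1+(Y+Z)(Y+Z)^T)\le2^r\det(1+YY^T)\det(1+ZZ^T)$.
\end{enumerate}

Let $0\prec L\preceq1$. Put $L_{l|U}=\det L_{U\cup l,U\cup l}/\det L_{U,U}$ for $l\notin U$, and $L_{l|U}=0$ for $l\in U$. These are the diagonal entries of a Schur complement, and they decrease as $U$ grows. We call $l$ \emph{free over $U$} if $L_{l|U}\ge L_{ll}/2$.

\begin{lemma}[Free indices]\label{lem:free}
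The sum of $L_{ll}$ over the indices that are not free over $U$ is at most $2|U|$. If each of $l_1,\dots,l_m$ is free over a set containing its predecessors, then the matrix $(L_{l_sl_t}/\sqrt{L_{l_sl_s}L_{l_tl_t}})_{s,t}$ has at least $m/2$ eigenvalues of size at least $1/16$.
\end{lemma}
\begin{proof}
The difference between $L$ and its Schur complement has rank $|U|$ and norm at most $1$. So $\sum_l(L_{ll}-L_{l|U})\le|U|$, which gives the first claim. The matrix in the second claim has trace $m$ and determinant at least $2^{-m}$. If $s>m/2$ of its eigenvalues were below $1/16$, the AM--GM inequality would bound its determinant by $(e/16)^s<2^{-m}$.
\end{proof}

\begin{lemma}[Removing a weight]\label{lem:weight}
Let $G\succeq0$ be deterministic with $\tr G\le1$. Put $\omega=\det(1+X_IGX_I^T)^{-1}$ and $\Pi=\prod_{l\in I}(1+M_l^TGM_l)$. Then $\E[\omega\one_{\mc E}]\le8^{|I|}\E[\Pi\one_{\mc E}]\,\E\omega$ for every event $\mc E$.
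\end{lemma}
\begin{proof}
Let $\bar\omega=\det(1+A_IGA_I^T)^{-1}$. By (F4) and Hadamard's inequality, both $\omega/\bar\omega$ and $\bar\omega/\omega$ are at most $2^{|I|}\Pi$. As $\E\Pi\le2^{|I|}$, Jensen's inequality gives $\E\omega\ge4^{-|I|}\bar\omega$.
\end{proof}

The hypothesis on $A$ enters only through the next lemma.

\begin{lemma}[Noise preserves small singular values]\label{lem:preserve}
For $w\ge1$, we have $\E e^{-N_w(X)}\le e^{-cN_w(A)}+Ce^{-cw^2}$.
\end{lemma}
\begin{proof}
Form $Y$ by adding each row of $M$ to $A$ independently with probability $t$, and put $N=N_w(Y)$. Fix $0<\lambda\le1$. Then $\partial_t\E e^{-\lambda N}=\sum_i\E\Delta_i$, where $\Delta_i$ is the change in $\E[e^{-\lambda N}\mid Y_{-i}]$ when the noise in row $i$ is switched on.

Condition on $Y_{-i}$. Put $R=R_w(Y_{-i})$, $q=\tr R/w^2$, $p=R^{1/2}A_i/w$, and $\zeta=R^{1/2}M_i/w$. By the Sherman--Morrison formula, $N=\tr R-h(p)$ without noise and $N=\tr R-h(p+\zeta)$ with noise, where $h(p)=p^TRp/(1+\|p\|^2)\in[0,1]$. We have $e^{\lambda h}=1+O(\lambda)$, and its derivatives of order $j\in\{1,2\}$ have norm $O(\lambda(1+\|p\|^2)^{-j/2})$. So its first-order Taylor remainder at $p$ is $O(\lambda\|\zeta\|^2/(1+\|p\|^2))$ for every $\zeta$. Since $\E\zeta=0$ and $\E\|\zeta\|^2\le q$,
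\[|\Delta_i|\le\frac{C\lambda qe^{-\lambda\tr R}}{1+\|p\|^2}\le C\lambda q(1+q)e^{-\lambda\tr R}\,\E[L_w(Y)_{ii}\mid Y_{-i}],\]
where the last step uses (F1) and Jensen's inequality. Now $N\le\tr R\le N+1$, so $q\le2$ if $N\le w^2$ and $q\le2N$ otherwise. Summing over $i$ gives
\[|\partial_t\E e^{-\lambda N}|\le C'\lambda\E[Ne^{-\lambda N}]+C'\sup_{s\ge w^2}s^3e^{-\lambda s}\]
for an absolute constant $C'$. With $\lambda(t)=e^{-C'(1-t)}$, the total derivative of $\E e^{-\lambda(t)N}$ is therefore at most $Ce^{-cw^2}$. Integrate over $t\in[0,1]$.
\end{proof}

The following reduction requires no incompressibility of $y$.

\begin{lemma}[Invertibility via distance]\label{lem:dist}
Let $0<\epsilon\le r\le1$. For each $i$, let $\mc B_i$ be an event determined by $X_{-i}$, on which some unit vector $u$ satisfies $\|X_{-i}u\|\le\epsilon$ and $\Lambda_i(u,r/\epsilon)\le\Lambda_0$. Then
\[\E\Big[\one(s_n(X)\le\epsilon)\sum_{i:\,r<|y_i|\le2r}y_i^2\one_{\mc B_i}\Big]\le\frac{C\Lambda_0\epsilon}{r}\min\Big(1,r^2\sum_i\P[\mc B_i]\Big).\]
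\end{lemma}
\begin{proof}
Condition on $X_{-i}$ in $\mc B_i$ and fix such a vector $u$. Put $R=R_r(X_{-i})$ and $\tau=\tr R$. Suppose that $s_n(X)\le\epsilon$ and $|y_i|>r$. Then $L_r(X)_{ii}\ge y_i^2/2>r^2/2$, so $X_i^TRX_i\le2$ by (F1). Also, $|y_i\ip{X_i}u|\le\|X^Ty\|+\|X_{-i}u\|\le2\epsilon$. So the left side is at most $4r^2\sum_i\P[\mc B_i\cap\mc E_i]$, where
\[\mc E_i=\{X_i^TRX_i\le2,\ |\ip{X_i}u|\le2\epsilon/r\}.\]
The second bound now follows from \eqref{eq:f3} with $T=0$ and $Q=0$.

For the first bound, note that $1+A_i^TRA_i\le5(1+M_i^TRM_i)$ on $\mc E_i$. Thus \eqref{eq:f3} with $Q=R$ and $T=R^{1/2}$ gives
\[\P[\mc E_i\mid X_{-i}]\le\frac{C\Lambda_0\epsilon}r\cdot\frac{(1+\tau)e^{-c_0\tau}}{1+A_i^TRA_i}.\]
By Jensen's inequality, $\E[L_r(X)_{ii}\mid X_{-i}]\ge r^2/((1+\tau)(1+A_i^TRA_i))$. Since $\tau\ge N_r(X)$, it follows that
\[r^2\P[\mc B_i\cap\mc E_i]\le\frac{C\Lambda_0\epsilon}r\,\E\frac{L_r(X)_{ii}}{1+N_r(X)}.\]
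The expectations on the right sum to at most $1$.
\end{proof}

We turn to the structure of the normals. Fix $\delta\in(0,e^{-30}]$ and $w>0$, and write
\[d=\delta w^2,\quad m=\lfloor d/16\rfloor,\quad L=L_w(X),\quad R=R_w(X),\quad\mc A_w=\{d\le N_w(X)\le4d\}.\]
On $\mc A_w$, let $b(X)$ be the largest $b$ such that $\sum_{l:L_{ll}\ge b}L_{ll}\ge d/2$, and define $b(X^T)$ in the same way from $R$. By maximality,
\begin{equation}\label{eq:b}
\sum_{l:\,R_{ll}\le b(X^T)}R_{ll}\ge\frac d2,\qquad\frac d{2n}\le b(X),\,b(X^T)\le1.
\end{equation}

\begin{lemma}[Low frequencies]\label{lem:low}
There are $c_1\in(0,1/2]$ and $C_0$, depending only on $\beta$, such that the following holds if $d\ge C_0/\delta$ and $1\le\Theta\le e^{c_1d}$. Call $i$ \emph{irregular} if
\[\Lambda_l\big(v_i,\min(\Theta,c_1\sqrt{d/b(X^T)})\big)>C_0\delta^{-1/2}\]
for some $l$. Then $\sum_i\E[L_{ii}\one_{\mc A_w}\one(i\text{ is irregular})]\le e^{-c_1d}$.
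\end{lemma}
\begin{proof}
Write $b=b(X^T)$. Fix $i$ and $j$, and put $B=X_{-i}^{-j}$ and $P=R_w(B)$. The vector $z=(v_i(l)/v_i(j))_{l\ne j}$ equals $-B^{-1}$ times column $j$ of $X_{-i}$. So given $X^{-j}$, it is an affine function of column $j$ of $M$, which we denote by $\xi$.

Let $b'$ be the least number such that $S=\{l:P_{ll}\le b'\}$ satisfies $\sum_{l\in S}P_{ll}\ge d/4$. By (F2), $\sum_l|R_{ll}-P_{ll}|\le2$. So on $\mc A_w$, \eqref{eq:b} gives $\sum_{l:P_{ll}\le2b}P_{ll}\ge d/2-6$, and hence $b'\le2b$. For small constants $\rho,\gamma>0$, put
\[S'=\{l\in S:w^2z_l^2>\rho P_{ll}\},\qquad\mc C_{ij}=\Big\{\sum_{l\in S'}P_{ll}\le\gamma d\Big\}.\]
If $\tr P<d/4$, we take $\mc C_{ij}$ to be empty.

\textbf{Step 1: }Condition on $X^{-j}$. Draw $l_1,\dots,l_m$ successively from the elements of $S$ that are free, for $P$, over the earlier choices, with probabilities proportional to $P_{ll}$. By Lemma \ref{lem:free}, the available weight is always at least $d/8$. On $\mc C_{ij}$, the sequence therefore avoids $S'$ with probability at least $(1-8\gamma)^m$. When it does, the vector $(wz_{l_s}/\sqrt{P_{l_sl_s}})_{s\le m}$ has squared norm at most $\rho m$.

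For a fixed sequence, this vector equals $T\xi$ plus a fixed vector. Since $w^2(B^TB)^{-1}\succeq P$, Lemma \ref{lem:free} gives $\tr(T^TT\wedge1)\ge m/32$. Choosing $\rho,\gamma$ small and applying \eqref{eq:f2}, we find that for any $G\succeq0$ determined by $X^{-j}$ with $\tr G\le1$,
\begin{equation}\label{eq:col}
\E[(1+\xi^TG\xi)\one_{\mc C_{ij}}\mid X^{-j}]\le C(1-8\gamma)^{-m}e^{\rho m/2-c_0m/32}\le Ce^{-cd}.
\end{equation}

\textbf{Step 2: }Suppose that $\mc A_w$ holds, that $j$ is a largest coordinate of $v=v_i$, and that $\mc C_{ij}$ fails. We show that $i$ is regular. At most $16t^2/\beta^2$ coordinates of $tv$ exceed $\beta/4$ in absolute value, and $P_{ll}\le2b$ on $S'$. So for every $V$ and all $0\le t\le c_1\sqrt{d/b}$, \eqref{eq:V} gives
\[V(tv)\ge\frac{\beta^2}{16}t^2\|v\|_\infty^2\cdot\frac\rho{w^2}\Big(\gamma d-\frac{32bt^2}{\beta^2}\Big)\ge c\delta t^2\|v\|_\infty^2.\]
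Divide this range into consecutive intervals $J_0,J_1,\dots$ of length at most $\beta/(4\|v\|_\infty)$, with equality except for the last. If $t_s$ minimizes $V(tv)$ on $J_s$, then $V(tv)\ge V((t-t_s)v)/4\ge c(t-t_s)^2$ on $J_s$. Averaging the two lower bounds gives $\int_{J_s}e^{-c_0V(tv)}dt\le Ce^{-c\delta s^2}$, and these sum to at most $C\delta^{-1/2}$.

\textbf{Step 3: }If $\|v_i\|_\infty\le\beta/(4\Theta)$, then $i$ is regular by \eqref{eq:V}. Otherwise, (F3) gives $R_w(X_{-i})_{jj}\ge c\Theta^{-2}$ at a largest coordinate $j$. So the sum in the lemma is at most $C\Theta^2\sum_{i,j}\E[\omega_{ij}\one_{\mc A_w}\one_{\mc C_{ij}}]$, where by (F1),
\[\omega_{ij}=L_{ii}R_w(X_{-i})_{jj}=\frac{D_w(X_{-i}^{-j})}{D_w(X^{-j})}R_{jj}.\]
Put $G=L_w(X^{-j})/w^2$. By (F2), $\mc A_w$ implies $\tr G\le1$, which in turn implies $N_w(X)\le w^2$. Condition on $X^{-j}$, and apply Lemma \ref{lem:weight} to the weight $R_{jj}$ of column $j$. Together with \eqref{eq:col}, this gives
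\[\E[\omega_{ij}\one_{\mc A_w}\one_{\mc C_{ij}}]\le Ce^{-cd}\,\E[\omega_{ij}\one(N_w(X)\le w^2)].\]
Since $\sum_{i,j}\omega_{ij}\le N_w(X)(N_w(X)+1)$, the total is at most $C\Theta^2w^4e^{-cd}$. As $w^2\le d^2$, the lemma follows.
\end{proof}

The next lemma treats one dyadic range of high frequencies, and its losses are exponential only in the number $m$ of rows used. Theorem \ref{thm:A} needs only the case $u=1$. Larger $u$ allows us to ignore the frequencies below $u$, which is what makes the exponent in Theorem \ref{thm:B} independent of $K$.

\begin{lemma}[High frequencies]\label{lem:high}
There is $C_1=C_1(\beta)\ge4$ with the following property. Let $H\ge2$ and $\mu=H^{-C_1}$, and let $m\ge4/\mu$ be any integer. Let $1\le u\le e^{\sqrt m}$ and $\theta\ge u^3\sqrt m/H$. Let $W\subseteq\R^n$ be a subspace of dimension $m+1$, and let $Y=A'+M'$ be $m\times n$, with $A'$ fixed and $M'$ a $\beta$-noise matrix. Let $V_1,\dots,V_m$ be associated with the rows of $M'$, and $V_*$ with any $\beta$-noise vector. Then the probability that both of the following hold is at most $\theta e^{-12m}$.
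\begin{enumerate}
\item[(i)] $\|Yz\|\le H\theta u^{-2}\|z\|$ on a subspace of $W$ of dimension at least $m/4$.
\item[(ii)] Some unit vector $v\in W\cap\ker Y$ and some $\theta'\in[\theta,2\theta]$ satisfy
\begin{equation}\label{eq:struct}
V_*(\theta'v)\le\mu m,\qquad\int_u^\theta e^{-c_0V_l(tv)}dt\le H\quad\text{for all }l\le m.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $Y,A',M'$ as maps on $W$. Put $\alpha=\sqrt{\mu m}\ge2$ and $\tau=\theta/u^2$, so that $2u\alpha\le\tau\le\theta$ and $\sqrt m\le H\tau$. Put
\[D=\det(m+A'A'^T),\qquad\Delta=\det(1+M'M'^T/m).\]
Hadamard's inequality gives $\E\Delta\le3^m$. By (F4), $D$ and $\det(m+YY^T)$ are within a factor $2^m\Delta$ of each other. We will choose a large constant $p$, and then $C_1$ in terms of $p$; the constants $C$ below depend on neither.

\textbf{Step 1: }The event $\mc D=\{\Delta\le H^{pm}\}$ fails with probability at most $(3H^{-p})^m$. On $\mc D$, at most $m/16$ singular values of $M'$ exceed $H^{8p}\sqrt m$. We may assume that (i) and $\mc D$ can occur together. Then $\|A'z\|\le2H^{8p+1}\tau\|z\|$ on a subspace of dimension at least $3m/16$. Consequently, whenever $\mc D$ holds, $m+Y^TY$ has at least $m/8$ eigenvalues of size at most $10H^{16p+2}\tau^2$.

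Apply Lemma \ref{lem:gauss} with $\sigma^{-2}=10H^{16p+2}$, taking $C_1$ large. Every Gaussian vector $g$ in $W$ with covariance at least $\tau^2(m+Y^TY)^{-1}$ then satisfies
\begin{equation}\label{eq:gain}
\E_ge^{-V_*(g)/\mu}\le\gamma:=H^{-pm/4}\one_{\mc D}+\one_{\mc D^c}.
\end{equation}
Note that $\|\gamma\|_{L^4}\le C^mH^{-pm/4}$.

\textbf{Step 2: }Let $\mc S\subseteq W$ be the deterministic set of points within distance $2\alpha$ of some $\theta'v$, where the unit vector $v\in W$ and $\theta'\in[\theta,2\theta]$ satisfy \eqref{eq:struct}. On $\mc S$ we have $\|z\|\le3\theta$ and $V_*(z)\le9\mu m$. Put
\[J=\int_{\mc S}e^{-\|Yz\|^2/2\alpha^2}dz.\]
If (ii) holds, then $\mc S$ contains $\theta'v+\{z\in W:m\|z\|^2+\|Yz\|^2\le4\alpha^2m\}$. This ellipsoid has volume at least $\alpha^{m+1}\det(m+Y^TY)^{-1/2}$, and the integrand is at least $e^{-2m}$ on it. Hence $J\ge C^{-m}\alpha^m(D\Delta)^{-1/2}$. By Cauchy--Schwarz,
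\begin{equation}\label{eq:CS}
\P[\text{(ii)}]^2\le C^m\alpha^{-m}D^{1/2}\,\E J.
\end{equation}

\textbf{Step 3: }Let $\varphi_s$ be the density of $N(0,s^2)$. We claim that there is a probability measure $\nu$ on $[\tau,\infty)$ such that for all $z\in\mc S$ and all $l$,
\begin{equation}\label{eq:row}
\E e^{-\ip{Y_l}z^2/2\alpha^2}\le CH\alpha\,\E\int\varphi_s(\ip{Y_l}z)\,d\nu(s).
\end{equation}
Write $\ip{Y_l}z=\zeta=a+S$, where $a=\ip{A'_l}z$ and $S=\ip{M'_l}z$. Put $q=(\theta^2+S^2)/(\theta^2+a^2)$. Both $q$ and $1/q$ are at most $2(1+\zeta^2/\theta^2)$. Let $f$ be the convolution of a Fej\'er kernel and a Gaussian given by $\hat f(s)=(1-\alpha|s|)_+e^{-\alpha^2s^2/2}$. Then $\alpha f(\zeta)\ge c/(1+\zeta^2/\alpha^2)$, so
\[e^{-\zeta^2/2\alpha^2}\le C\alpha qf(\zeta),\qquad q\varphi_\tau(\zeta)\le C\varphi_{2\tau}(\zeta).\]
By Fourier inversion and \eqref{eq:f1},
\[|\E[q(f-\varphi_\tau)(\zeta)]|\le\frac C{1+a^2/\theta^2}\int|\hat f(s)-\hat\varphi_\tau(s)|e^{-V_l(sz)/4}ds.\]
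We bound the integral in three ranges.
\begin{itemize}
\item For $|s|\le u/\theta$, we have $|\hat f-\hat\varphi_\tau|\le2\tau|s|$, which contributes at most $2/\theta$.
\item For $u/\theta\le|s|\le1/\alpha$, \eqref{eq:V} gives $V_l(sz)\ge V_l(s\theta'v)/2-4$. As $|s|\theta'\in[u,\theta]$, this range contributes at most $CH/\theta$ by \eqref{eq:struct}.
\item For $|s|\ge1/\alpha$, we have $\hat f=0$, and the contribution is at most $C\alpha^2/\tau^3\le C/\theta$.
\end{itemize}
Finally, by Jensen's inequality,
\[\frac1{\theta(1+a^2/\theta^2)}\le\E\frac{10}{\theta(1+\zeta^2/\theta^2)}\le C\,\E\int_0^1\varphi_{\theta/\sqrt r}(\zeta)\frac{dr}{\sqrt r}.\]
Since $r^{-1/2}$ is integrable on $(0,1)$, this proves \eqref{eq:row}.

\textbf{Step 4: }We have $\one_{\mc S}(z)\le\exp(14m-m\|z\|^2/2\theta^2-V_*(z)/\mu)$. By independence of the rows and \eqref{eq:row},
\[\E J\le(CH\alpha)^m\,\E\int\!\!\int_We^{-m\|z\|^2/2\theta^2-V_*(z)/\mu}\prod_{l}\varphi_{s_l}(\ip{Y_l}z)\,dz\,d\nu^{\otimes m}(s).\]
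Put $\Sigma=\diag(s_l^2)$. The inner integral is a Gaussian integral of $e^{-V_*/\mu}$, with inverse covariance $Q=m/\theta^2+Y^T\Sigma^{-1}Y\preceq(m+Y^TY)/\tau^2$. With $\kappa^2=m/u^4$,
\[\det\Sigma\det Q=\frac m{\theta^2}\det\Big(\frac m{\theta^2}\Sigma+YY^T\Big)\ge\frac m{\theta^2}\det(\kappa^2+YY^T).\]
By \eqref{eq:gain}, the inner integral is thus at most $C\theta\gamma\det(\kappa^2+YY^T)^{-1/2}$. Let $\Xi=\det(m+YY^T)/\det(\kappa^2+YY^T)$. H\"older's inequality gives
\begin{equation}\label{eq:EJ}
\E J\le(CH\alpha)^m\theta D^{-1/2}\E[\gamma\,\Xi^{1/2}\Delta^{1/2}]\le(CH\alpha)^m\theta D^{-1/2}H^{-pm/4}\|\Xi\|_{L^2}^{1/2}.
\end{equation}

\textbf{Step 5: }It remains to bound $\Xi$. With $Z=(\kappa^2+YY^T)^{-1}$, we have $\Xi\le\det(1+mZ)=\sum_Um^{|U|}\det Z_{U,U}$. For $U=\{l_1,\dots,l_r\}$, (F1) and (F3) give
\[\det Z_{U,U}\le\prod_{s=1}^r\frac1{\kappa^2+\|P_sY_{l_s}\|^2},\]
where $P_s$ projects onto the kernel in $W$ of the rows other than $l_1,\dots,l_s$. Since $P_s$ has rank greater than $s$, \eqref{eq:f2} shows that $\|P_sY_{l_s}\|^2\le c_0s$ with conditional probability at most $Ce^{-c_0s/2}$. Integrating out the rows $l_1,l_2,\dots$ in this order, we obtain
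\[\E(\det Z_{U,U})^2\le\prod_{s=1}^r\frac C{s^2}(1+u^8e^{-c_0s/4})\le\frac{C^re^{C(1+\log^2u)}}{r!^2}\le\frac{C^m}{r!^2}.\]
Hence $\|\Xi\|_{L^2}\le C^m\sum_Um^{|U|}/|U|!\le C^m$. Now \eqref{eq:CS} and \eqref{eq:EJ} give $\P[\text{(ii)}]^2\le\theta(CH^{1-p/4})^m$. As $\theta\ge1$, a large $p$ completes the proof.
\end{proof}

We now combine the two ranges, returning to the notation fixed before Lemma \ref{lem:low}.

\begin{proposition}[Structure of the normals]\label{prop}
There is $C_2=C_2(\beta)$ with the following property. Let $H\ge C_2\delta^{-1/2}$ and $d\ge H^{2C_2}$. Suppose that either
\[\text{\rm(I)}\ \ \Theta=e^{d/H^{C_2}},\qquad\text{or}\qquad\text{\rm(II)}\ \ \Theta=e^{d/C_2}\text{ and }d\ge C_2\log^2n.\]
Let $\theta_0=\theta_0(X)$ be a power of two, and let $\mc A\subseteq\mc A_w$ be an event on which
\begin{equation}\label{eq:theta0}
\frac{4w}{H\sqrt{b(X)}}\le\theta_0\le c_1\sqrt{d/b(X^T)}.
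\end{equation}
Call $i$ \emph{good} if $\Lambda_i(v_i,\min(\theta_0,\Theta))\le C_0\delta^{-1/2}$ and $\int_{\min(\theta_0,\Theta)}^\Theta e^{-c_0V_i(tv_i)}dt\le2$. Then
\[\sum_i\E[L_{ii}\one_{\mc A}\one(i\text{ is not good})]\le e^{-d/C_2}.\]
\end{proposition}
\begin{proof}
We may assume that $d\le n$, since otherwise $\mc A_w$ is empty. Below, $\theta$ ranges over the powers of two in $[1,\Theta]$. Put $(H_\theta,u_\theta)=(H,1)$, except that in case (II) we put $(H_\theta,u_\theta)=(2,n)$ for $\theta\ge n^5$. Let $\mu_\theta=H_\theta^{-C_1}$. If $C_2$ is large, then $m\ge6/\mu_\theta$, $\log^2u_\theta\le3m/4$, $\Theta\le\min(e^{c_1d},e^{m/4})$, and
\begin{equation}\label{eq:sum}
\sum_\theta\theta e^{-c_0\mu_\theta m/2}\le2.
\end{equation}
For \eqref{eq:sum} in case (II), note that $c_0H^{-C_1}m/2\ge d/H^{C_2}\ge\sqrt d\ge\sqrt{C_2}\log n$. By Lemma \ref{lem:low}, we need only consider indices $i$ that are regular but not good. We call these \emph{exceptional}.

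\textbf{Step 1: }Let $I=(i,l_1,\dots,l_m)$ be a sequence of distinct indices, and let $I'=(l_1,\dots,l_m)$. Define $\mc F_I$ to be the event that for some $\theta\ge u_\theta^3\sqrt m/H_\theta$,
\begin{enumerate}
\item[(a)] $\|X_{-i}z\|\le H_\theta\theta u_\theta^{-2}\|z\|$ on a subspace of $\ker X_{-I}$ of dimension at least $m/2$;
\item[(b)] $\int_{u_\theta}^\theta e^{-c_0V_l(tv_i)}dt\le H_\theta$ for all $l\in I'$;
\item[(c)] $V_l(\theta'v_i)\le\mu_\theta m/2$ for some $l\in I$ and some $\theta'\in[\theta,2\theta]$.
\end{enumerate}
This event is determined by $X_{-i}$. Let $U\subseteq I'$ with $|U|\le m/4$, and condition on $X_{-I}$ and $X_U$. Apply Lemma \ref{lem:high} to the $m-|U|$ rows in $I'\setminus U$, with $W=\ker X_{-I}\cap\ker X_U$. A union bound over $\theta$ and over $l$ in (c) gives
\begin{equation}\label{eq:F}
\P[\mc F_I\mid X_{-I},X_U]\le(m+1)(1+\log_2\Theta)\Theta e^{-9m}\le e^{-7m}.
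\end{equation}

\textbf{Step 2: }Suppose that $\mc A$ holds and that $i$ is exceptional. Write $b=b(X)$. Call $I$ \emph{admissible} if each $l_s$ satisfies $L_{l_sl_s}\ge b$ and is free over $\{i,l_1,\dots,l_{s-1}\}$. By Lemma \ref{lem:free}, at each step the sum of $L_{l|\{i,l_1,\dots,l_{s-1}\}}$ over the permitted $l$ is at least $(d/2-2m)/2\ge d/8$. Hence
\begin{equation}\label{eq:many}
\sum_{I\text{ admissible}}\det L_{I,I}\ge L_{ii}(d/8)^m.
\end{equation}

We claim that $\mc F_I$ holds for every admissible $I$. By \eqref{eq:theta0} and \eqref{eq:b}, we have $1\le\sqrt m/H\le\theta_0\le n$. Since $i$ is exceptional, \eqref{eq:sum} shows that (c) holds for some $\theta\ge\theta_0$. Take the least such $\theta$. Then $\int_{\theta_0}^\theta e^{-c_0V_l(tv_i)}dt\le2$ for all $l\in I$, again by \eqref{eq:sum}. This gives (b) when $u_\theta=n$, and together with the regularity of $i$ it gives (b) when $u_\theta=1$.

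By Lemma \ref{lem:free}, $L_{I',I'}$ has at least $m/2$ eigenvalues of size at least $b/16$. By (F1) and (F3), the restriction of $X_{I'}$ to the $m$-dimensional space $\ker X_{-I'}\subseteq\ker X_{-I}$ therefore has at least $m/2$ singular values of size at most $4w/\sqrt b$. When $u_\theta=1$, (a) follows from \eqref{eq:theta0}. When $u_\theta=n$, it follows from $4w/\sqrt b\le4\sqrt{2n/\delta}\le6n$ and $\theta\ge n^5$. In both cases $\theta\ge u_\theta^3\sqrt m/H_\theta$, so the claim holds.

\textbf{Step 3: }Fix $I$, and put $G=R_w(X_{-I})/w^2$. By (F2), $\mc A_w$ implies $\tr G\le5\delta$, which in turn implies $N_w(X)\le5d$. Condition on $X_{-I}$ with $\tr G\le5\delta\le e^{-28}$, and let $\Pi$ be as in Lemma \ref{lem:weight}. Row $i$ is independent of $\mc F_I$, so
\[\E[\Pi\one_{\mc F_I}\mid X_{-I}]\le2\sum_{U\subseteq I'}\E\Big[\one_{\mc F_I}\prod_{l\in U}M_l^TGM_l\ \Big|\ X_{-I}\Big]\le2^{m+1}e^{-7m}.\]
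Here we used \eqref{eq:F} for $|U|\le m/4$, and the bound $(\tr G)^{|U|}$ for $|U|>m/4$. By (F1) and Lemma \ref{lem:weight},
\[\E[\det L_{I,I}\one_{\mc A_w}\one_{\mc F_I}]\le16^{m+1}e^{-7m}\,\E[\det L_{I,I}\one(N_w(X)\le5d)].\]
Hadamard's inequality gives $\sum_I\det L_{I,I}\le N_w(X)^{m+1}$. Combining this with \eqref{eq:many}, we find that the exceptional indices contribute at most
\[(8/d)^m16^{m+1}e^{-7m}(5d)^{m+1}=80d(640e^{-7})^m\le e^{-cd}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $0<\epsilon\le1/(4\sqrt n)$ and $k\ge(2K)^C$, since the bound is trivial for larger $\epsilon$ or smaller $k$, and the case $\epsilon=0$ follows by a limit.

Put $w_0=K\sqrt k$, so that $N_{w_0}(A)\ge k/2$. By Lemma \ref{lem:preserve}, there is a constant $c_2\le e^{-30}$ such that $N_{w_0}(X)\ge c_2k$ except with probability $Ce^{-ck}$. Put $\delta=c_2/K^2$ and $\mc W=\{2^jw_0:j\ge0\}$. If $w\in\mc W$ is the largest element with $N_w(X)\ge\delta w^2$, then $N_w(X)\le N_{2w}(X)<4\delta w^2$. Thus
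\begin{equation}\label{eq:w}
\P[\mc A_w\text{ fails for all }w\in\mc W]\le Ce^{-ck}.
\end{equation}

Put $\mc A_w'=\mc A_w\cap\{b(X)\ge b(X^T)\}$. Since the hypotheses are invariant under transposition, it suffices to bound the probability that $s_n(X)\le\epsilon$ and some $\mc A'_w$ holds. On $\mc A_w'$, let $\theta_0$ be the largest power of two not exceeding $c_1\sqrt{d/b(X)}$. Then \eqref{eq:theta0} holds with $H=C\delta^{-1/2}$, so case (I) of Proposition \ref{prop} applies. Write $\Theta_w$ for its value of $\Theta$, and put $\Lambda_0=C_0\delta^{-1/2}+2\le CK$.

Suppose that $s_n(X)\le\epsilon$ and that $\mc A'_w$ holds. Then $y_i^2\le2L_w(X)_{ii}$ and $|y_i\ip{X_i}{v_i}|\le\epsilon$ for all $i$. The indices with $|y_i|>1/(2\sqrt n)$ carry at least $3/4$ of $\sum_iy_i^2$. For such an index, let $r\ge1/(4\sqrt n)$ be the power of two with $r<|y_i|\le2r$. At least one of the following holds:
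\begin{enumerate}
\item $i$ is not good;
\item $\Lambda_i(v_i,\Theta_w)\le\Lambda_0$ and $|\ip{X_i}{v_i}|\le1/\Theta_w$;
\item $\Lambda_i(v_i,r/\epsilon)\le\Lambda_0$.
\end{enumerate}
Indeed, a good index satisfies (3) if $r/\epsilon\le\Theta_w$, and (2) otherwise. By Markov's inequality, it suffices to bound the expected sum of $y_i^2$ over each type.

Type (1) contributes at most $2e^{-d/C_2}$ for each $w$. For type (2), condition on $X_{-i}$ and put $G=R_w(X_{-i})/w^2$. As before, $\mc A_w$ implies $\tr G\le1$, which implies $N_w(X)\le w^2$. By Lemma \ref{lem:weight} and \eqref{eq:f3}, the contribution for each $w$ is at most
\[\frac{C\Lambda_0}{\Theta_w}\sum_i\E[L_w(X)_{ii}\one(N_w(X)\le w^2)]\le\frac{C\Lambda_0w^2}{\Theta_w}\le C\Theta_w^{-1/2},\]
since $\Lambda_0w^2\le Cd^2$ and $\Theta_w\ge e^{\sqrt d}$. As $d$ runs through the values $4^jc_2k$, these two types contribute at most $C\exp(-ck/K^C)$ in total.

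Condition (3) does not involve $w$. By Lemma \ref{lem:dist} with $u=v_i$, it contributes at most $\sum_rC\Lambda_0\epsilon/r\le CK\epsilon\sqrt n$. Decreasing $c$ to make the prefactor of the exponential equal to $2$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}
Case (II) of Proposition \ref{prop} will give the additive term. To remove the factor $K$ from the main term, we use rows if $y$ is concentrated and columns if $x$ is concentrated. If neither is, the flatness of $x$ improves the small ball estimate.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $k=\lceil\eta n\rceil$ and $K_1=K\eta^{-1/2}$, so that $A$ has $k$ singular values of size at most $K_1\sqrt k$. By taking $c$ small, we may assume that $n$ is large and that $K_1$ is at most a small power of $n$. Define $\delta$ and $\mc W$ as in the previous proof, with $K_1$ in place of $K$, and put $\Theta=e^{c_2k/C_2}$. By monotonicity in $\epsilon$, we may assume that $1/\Theta\le\epsilon\le1/(4\sqrt n)$.

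\textbf{Step 1: }Let $\theta_0$ be the largest power of two not exceeding $\min(\beta\sqrt n/(4K_1),c_1\sqrt{c_2k})$. Then $\theta_0\ge c\sqrt n/K_1$. By \eqref{eq:b}, $4w/\sqrt{b(X)}\le4\sqrt{2n/\delta}$, so \eqref{eq:theta0} holds on all of $\mc A_w$ with $H=CK_1^2$. Thus case (II) of Proposition \ref{prop} applies for every $w\in\mc W$. Call $i$ \emph{sound} if
\[\Lambda_i(v_i,\theta_0)\le C_0\delta^{-1/2},\qquad\int_{\theta_0}^\Theta e^{-c_0V_i(tv_i)}dt\le2.\]
This event is determined by $X_{-i}$. Every good index is sound, and sound indices satisfy $\Lambda_i(v_i,\Theta)\le CK_1$. When $s_n(X)\le\epsilon$, we have $y_i^2\le2L_w(X)_{ii}$. So by \eqref{eq:w}, Proposition \ref{prop}, and Markov's inequality, we may discard an event of probability $Ce^{-ck}$ and assume that
\begin{equation}\label{eq:sound}
\sum_{i\text{ not sound}}y_i^2\le\frac18\qquad\text{whenever }s_n(X)\le\epsilon.
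\end{equation}

\textbf{Step 2: }Call a unit vector \emph{flat} if its coordinates of absolute value at most $K_1/\sqrt n$ carry at least half of its squared norm. Suppose that $s_n(X)\le\epsilon$ and $y$ is not flat. By \eqref{eq:sound}, the sound indices with $|y_i|>K_1/\sqrt n$ carry at least $3/8$ of $\sum_iy_i^2$. Apply Lemma \ref{lem:dist} with $u=v_i$ and $\Lambda_0=CK_1$, and sum over the powers of two $r\ge K_1/(2\sqrt n)$. This event has probability at most $\sum_rCK_1\epsilon/r\le C\epsilon\sqrt n$. Steps 1 and 2 applied to $X^T$ dispose of the case in which $x$ is not flat.

\textbf{Step 3: }Suppose that $s_n(X)\le\epsilon$ and that both $x$ and $y$ are flat. By \eqref{eq:sound}, the sound indices with $1/(2\sqrt n)<|y_i|\le K_1/\sqrt n$ carry at least $1/8$ of $\sum_iy_i^2$. Let $i$ be such an index, and let $r\in[1/(4\sqrt n),K_1/\sqrt n]$ be the power of two with $r<|y_i|\le2r$. By \eqref{eq:V},
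\begin{equation}\label{eq:flat}
V_i(tx)\ge\beta^2t^2/32\qquad\text{for }0\le t\le\theta_0.
\end{equation}
Call $X_{-i}$ \emph{degenerate} if $\|X_{-i}z\|\le32\epsilon/\beta$ for some unit vector $z\perp v_i$.

If $r/\epsilon\le\theta_0$, then $\Lambda_i(x,r/\epsilon)\le C$ by \eqref{eq:flat}. If $X_{-i}$ is not degenerate, then $x$ is within distance $\beta/16$ of $\pm v_i$, because $\|X_{-i}x\|\le\epsilon$. In that case \eqref{eq:V} and \eqref{eq:flat} give $V_i(tv_i)\ge ct^2$ for $t\le\theta_0$, and soundness gives $\Lambda_i(v_i,\Theta)\le C$. In either case, some unit vector $u$ satisfies $\|X_{-i}u\|\le\epsilon$ and $\Lambda_i(u,r/\epsilon)\le C$. The existence of such a vector is determined by $X_{-i}$. By Lemma \ref{lem:dist}, these indices contribute at most $\sum_rC\epsilon/r\le C\epsilon\sqrt n$ to the expectation of $\sum_iy_i^2$.

\textbf{Step 4: }It remains to treat the sound indices for which $r/\epsilon>\theta_0$ and $X_{-i}$ is degenerate. These can exist only if $\epsilon\le CK_1^2/n$. If $X_{-i}$ is degenerate, then the span of $z$ and $v_i$ contains a unit vector orthogonal to $X_i$, so $s_n(X)\le32\epsilon/\beta$. By Theorem \ref{thm:A}, this has probability at most
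\[CK_1^3/\sqrt n+2\exp(-ck/K_1^C)\le K_1^{-2}.\]
Apply the second bound of Lemma \ref{lem:dist}, with $\Lambda_0=CK_1$ and with $\mc B_i$ the event that $i$ is sound and $X_{-i}$ is degenerate. The remaining indices contribute at most
\[\sum_{r\le K_1/\sqrt n}\frac{CK_1\epsilon}r\cdot r^2nK_1^{-2}\le C\epsilon\sqrt n.\]
By Markov's inequality, the event in Step 3 has probability at most $C\epsilon\sqrt n$. Altogether, $\P[s_n(X)\le\epsilon]\le C\epsilon\sqrt n+Ce^{-ck}$, and decreasing $c$ completes the proof.
\end{proof}

\end{document}
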